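\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\title{On the cohomology automorphisms of generalized flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the graded automorphisms of the rational and real cohomology ring of $G/P$, for every simple complex algebraic group $G$ and every parabolic subgroup $P$. They are induced by linear symmetries of the Weyl group, except for one additional involution on $\mathrm{SO}(7)/\mathrm{U}(3)$ and $\mathrm{Sp}(3)/\mathrm{U}(3)$. It follows that every automorphism of the integral cohomology ring of $G/P$ is induced by a diffeomorphism. This carries theorems of Hoffman and Papadima over to all Lie types and all parabolic subgroups.
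\end{abstract}

\maketitle

\section{Introduction}
\setcounter{subsection}{-1}
\subsection{}
Let $G$ be a simple complex algebraic group, with Weyl group $W$ acting on the real span $V$ of the coroots. A proper subset $J$ of the set $S$ of nodes of the Dynkin diagram defines a subgroup $W_J\subset W$ and a flag manifold $X=G/P_J$. By Borel \cite{Bo},
\[
H^*(X,\RR)=\RR[V]^{W_J}/\bigl(\RR[V]^W_+\bigr),
\]
and similarly over $\QQ$. Hence the group
\[
N=\{g\in\GL(V)\ :\ gWg^{-1}=W,\ \ gW_Jg^{-1}=W_J\}
\]
acts on the cohomology ring. The scalars in $N$ give the grading automorphisms, and they have finite index in $N$.

Does $N$ account for all graded automorphisms of the ring? The question comes from the study of self-maps of homogeneous spaces, since a self-map of non-zero degree induces such an automorphism. In type $A$ it was the subject of conjectures of Glover, Hoffman and Homer \cite{GH,HH}. The difficulty is that the ring is seldom generated by $H^2$, so that an automorphism has no evident action on $V$.

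\subsection{Results}
We answer the question for arbitrary $G$. Call $X$ \emph{special} if $G$ has type $B_3$ or $C_3$ and $W_J$ has type $A_2$. The two special manifolds have the rational cohomology ring of a six-dimensional quadric.

\begin{theo}\label{main}
If $X$ is not special, then $N/W_J\to\Aut\bigl(H^*(X,\RR)\bigr)$ is an isomorphism. If $X$ is special, this map is injective with image of index two. The same holds for $H^*(X,\QQ)$, with $N$ replaced by $N\cap\GL(V_\QQ)$.
\end{theo}

With integral coefficients there is no exception.

\begin{coro}\label{diffeo}
Every graded ring automorphism of $H^*(X,\ZZ)$ is induced by a diffeomorphism of $X$. In particular, it preserves the Pontryagin classes.
\end{coro}

Most of the work goes into the following statement. Let $K$ be the group of graded automorphisms of $H^*(X,\RR)$ which are trivial on $H^2$. Let $\Gamma$ be the group of automorphisms of the Dynkin diagram which fix each node outside $J$.

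\begin{theo}\label{kernel}
We have $K=\Gamma$, unless $X$ is special, in which case $|K|=2$ and $\Gamma=1$.
\end{theo}

\subsection{Overview of the contents}
In \S\ref{s:lef} we use Lefschetz operators to show that $K$ is compact and that automorphisms respect the homogeneous fibrations of $X$. In \S\ref{s:one} we deduce that every automorphism agrees with an element of $N$ on $H^2$.

The main construction is in \S\ref{s:cox}. Omitting the relation of highest degree from Borel's presentation gives a cone over a finite set $Z$, built from an eigenvector of a Coxeter element. The group $K$ permutes $Z$ faithfully and preserves its projection to the Coxeter plane. Thus $K$ fixes every point which is alone in its fibre. On the other hand, the fixed points of a non-trivial element satisfy equations of small degree. We compare these two facts in \S\ref{s:cl} for the classical types and in \S\ref{s:ex} for the exceptional types. The proofs are completed in \S\ref{s:end}.

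\subsection{Related works}
Complex Grassmannians were treated by Brewster \cite{Br} and Hoffman \cite{Ho}, and other flag manifolds of type $A$ in \cite{GH,HH}. Papadima \cite{Pa} settled the case $J=\emptyset$ in every type. Shiga and Tezuka \cite{ST} treated certain further homogeneous spaces. To my knowledge, general parabolic subgroups outside type $A$ have not been treated, and they are the object of this paper. A proof in type $A$ is included because the other types rely on it.

The hard Lefschetz theorem was already applied to this problem by Hoffman. The commutation argument in Lemma \ref{compact} is the one used for hyperk\"ahler varieties in \cite{Fl}. Lemma \ref{leray} is an elementary case of the description of the perverse filtration by a Lefschetz operator \cite{dCM}. For a Grassmannian, $Z$ is the spectrum of the quantum cohomology ring at a non-zero value of the quantum parameter, and its extremal point appears in \cite{Ri}.

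\subsection{Notation and conventions}
We number nodes as in \cite{Bou}, and put $I=S\setminus J$ and $r=|S|$. We write $\omega_i$ for the fundamental weights, $\Phi$ for the roots, and $f_1,\dots,f_r$ for basic invariants of $W$, of degrees $2=d_1\le\dots\le d_r=h$. We set
\[
A=\RR[V]^{W_J},\qquad H=A/(f_1,\dots,f_r).
\]
We grade by polynomial degree. Thus $H_d=H^{2d}(X,\RR)$, and $H_1$ has basis $(\omega_i)_{i\in I}$. All homomorphisms are graded. Types $B_n$ and $C_n$ give the same rings, and until \S\ref{s:end} both are called type $B$. The group of $h$-th roots of unity is $\mu_h$, and $\zeta=e^{2\pi i/h}$.

\section{Lefschetz operators}\label{s:lef}
\setcounter{subsection}{-1}
\subsection{}
For $\lambda\in H_1$, let $W_\lambda\supset W_J$ be its stabilizer, and put
\[
B_\lambda=\RR[V]^{W_\lambda}/(f_1,\dots,f_r)\subset H,\qquad F_\lambda=H/(B_\lambda)_+H.
\]
These are the cohomology rings of the base and the fibre of a homogeneous fibration of $X$. The ring $H$ is free over $B_\lambda$. An element of $W$ takes $\lambda$ to a dominant weight, which is a K\"ahler class on the base. So $\lambda$ satisfies hard Lefschetz on $B_\lambda$.

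\begin{lemm}\label{leray}
Let $\varphi\colon H\to H'$ be an isomorphism between the rings attached to two subsets $J,J'\subset S$. Then $\varphi(B_\lambda)=B'_{\varphi(\lambda)}$ for all $\lambda\in H_1$. Consequently, the reflection groups $W_\lambda$ and $W_{\varphi(\lambda)}$ have the same degrees.
\end{lemm}

\begin{proof}
Put $\lambda'=\varphi(\lambda)$. Both subrings have the same top degree $m$, which is the largest integer with $\lambda^m\ne0$. Choose a homogeneous basis $1,b_1,b_2,\dots$ of $H'$ over $B'_{\lambda'}$. Let $x\in B_\lambda$ be primitive of degree $d$, and write $\varphi(x)=y_0+\sum_{j\geq1} y_jb_j$. Then $(\lambda')^{m-2d+1}y_j=0$. For $j\ge1$ we have $\deg y_j<d$, so hard Lefschetz gives $y_j=0$. By the Lefschetz decomposition, $\varphi(B_\lambda)\subset B'_{\lambda'}$. The same applies to $\varphi^{-1}$. Finally, the Poincar\'e polynomial of $B_\lambda$ determines the degrees of $W_\lambda$.
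\end{proof}

\subsection{}
We next collect the general properties of $K$.

\begin{lemm}\label{compact}
The group $K$ is compact. In particular:
\begin{enumerate}
\item[(a)] its elements are semisimple, and it acts faithfully on $H_+/H_+^2$;
\item[(b)] it acts through $\{\pm1\}$ on any one-dimensional subquotient of $H$;
\item[(c)] it acts on $B_\lambda$ and $F_\lambda$, and an element trivial on both is trivial.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\lambda$ be a K\"ahler class. An element of $K$ commutes with the grading and with multiplication by $\lambda$. It therefore commutes with the third member of the $\mathfrak{sl}_2$-triple which they determine. It also fixes $\lambda^{\dim X}$, and so preserves the Poincar\'e pairing. All classes have Hodge type $(p,p)$, so $K$ preserves the positive definite Hodge--Riemann form. This proves compactness, and (b).

An automorphism trivial on $H_+/H_+^2$ is unipotent, which gives (a). Part (c) follows from (a) and Lemma \ref{leray}.
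\end{proof}

\subsection{}\label{graph}
An automorphism $\sigma$ of the Coxeter graph gives an isometry $g_\sigma$ of $V$ which permutes the simple roots, normalized to length one. As $W$ is irreducible, every element of $\GL(V)$ normalizing $W$ has the form $a w g_\sigma$, with $a>0$ and $w\in W$. If $\sigma$ preserves the Dynkin diagram, then $g_\sigma$ is rational. Otherwise the type is $B_2$, $F_4$ or $G_2$; in that case $\sigma$ fixes no node, and $\sqrt2g_\sigma$ or $\sqrt3g_\sigma$ is rational.

\begin{lemm}\label{inj}
The group $N/W_J$ acts faithfully on $H$, and its intersection with $K$ is $\Gamma$.
\end{lemm}

\begin{proof}
Let $g\in N$ be trivial on $H_1$. After multiplying by an element of $W_J$, it preserves the fundamental chamber of $W_J$. Since it fixes $\sum_{i\in I}\omega_i$, it then preserves that of $W$. So $g=g_\sigma$ with $\sigma\in\Gamma$.

Suppose that $\sigma$ moves a node $j$. Take the product of the simple reflections along the path from $j$ to a node of $I$. This is a minimal coset representative for $W/W_J$, and $\sigma$ changes its support. So $g_\sigma$ moves a Schubert class.
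\end{proof}

\section{The action on the second cohomology}\label{s:one}
\setcounter{subsection}{-1}
\subsection{}
The aim of this section is the following reduction.

\begin{prop}\label{degone}
Every automorphism of $H$ agrees on $H_1$ with an element of $N$.
\end{prop}

This is clear if $|I|=1$, so assume $|I|\ge2$. We start with the case in which the K\"ahler cones correspond.

\begin{lemm}\label{nodes}
Let $\psi\colon H\to H'$ be an isomorphism between the rings attached to $J$ and $J'$. Suppose that $\psi(\omega_i)\in\RR_{>0}\,\omega_{\pi(i)}$, for a bijection $\pi\colon I\to S\setminus J'$. Then $\pi$ extends to an automorphism of the Coxeter graph.
\end{lemm}

\begin{proof}
By Lemma \ref{leray}, $W_{S\setminus T}$ and $W_{S\setminus\pi(T)}$ have the same degrees for all $T\subset I$. Write $i\sim j$ if $W_{S\setminus\{i\}}$ and $W_{S\setminus\{j\}}$ have the same degrees. In rank two there is nothing to prove.

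\emph{Type $A$.} We have $\pi(i)\in\{i,h-i\}$. Consider two nodes, at distances $a\le b<h/2$ from the set $\{0,h\}$. They cut out blocks of sizes $a,b-a,h-b$ if they lie on the same side of $h/2$, and of sizes $a,b,h-a-b$ otherwise. The largest block distinguishes the two cases. So $\pi$ is the identity or the reflection.

\emph{Type $D_n$.} For $k\le n-2$, the degrees of $W_{S\setminus\{k\}}$ are
\[
2,3,\dots,k;\qquad 2,4,\dots,2(n-k)-2;\qquad n-k.
\]
If $k<l\le n-2$, the number $n-l$ occurs more often for $l$ than for $k$. For the two spin nodes the degrees are $2,\dots,n$, which equals the above list only for $(n,k)=(4,1)$. Thus the classes for $\sim$ are the orbits of the graph automorphisms. The only non-trivial orbit is permuted by its full symmetric group, and the claim follows.

\emph{Type $B_n$, $n\ge3$.} The degrees for the node $k$ are $2,3,\dots,k$ and $2,4,\dots,2(n-k)$. The only possible coincidence is $k\sim k+1$ with $3k+1=2n$. Assume that such a $k$ exists; then $k\ge3$.

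For $i<j$, the plane spanned by $\omega_i,\omega_j$ contains four lines on which the stabilizer jumps. In cyclic order, they are conjugate to the lines spanned by $\omega_i,\omega_j,\omega_{j-i},\omega_j$. The map $\psi$ matches these lines with those for $\pi(i),\pi(j)$. If $\pi(i)>\pi(j)$, then $(i,j)=(k,k+1)$, and the third line gives $1\sim k+1$, which is false. So $\pi$ is increasing, and $j-i\sim\pi(j)-\pi(i)$.

If $\pi$ is not the identity, we may assume, after inverting it, that it sends $k$ to $k+1$ and fixes another node $l\in I$. Then $|l-k|\sim|l-k-1|$. This forces $l=0$ or $l=2k+1>n$, a contradiction.

\emph{Exceptional types.} The orders of $W_{S\setminus\{i\}}$, for $i=1,\dots,r$, are
\begin{align*}
F_4&:\ 48,\ 12,\ 12,\ 48;\\
E_6&:\ 1920,\ 720,\ 240,\ 72,\ 240,\ 1920;\\
E_7&:\ 23040,\ 5040,\ 1440,\ 288,\ 720,\ 3840,\ 51840;\\
E_8&:\ 322560,\ 40320,\ 10080,\ 1440,\ 2880,\ 11520,\ 103680,\ 2903040.
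\end{align*}
This settles $E_7$ and $E_8$. In $F_4$, removing $\{1,2\}$ or $\{1,3\}$ leaves a group of order $6$ or $4$. In $E_6$, removing $\{1,3\}$ or $\{1,5\}$ leaves a group of order $120$ or $48$. So in both cases $\pi$ acts in the same way on the two pairs of symmetric nodes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{degone}]
By \cite{BH}, the function $\lambda\mapsto\int_X\lambda^{\dim X}$ on $H_1$ is a non-zero multiple of $\prod_{\alpha\in\Phi^+\setminus\Phi_J}\langle\lambda,\alpha^\vee\rangle$. So an automorphism $\varphi$ permutes the hyperplanes defined by these factors, and hence their chambers.

The chambers are the faces of the Coxeter arrangement which span $H_1$. Therefore, for some $w\in W$, the map $w\varphi$ satisfies the hypothesis of Lemma \ref{nodes}, with $W_{J'}=wW_Jw^{-1}$. Let $\sigma$ be the resulting graph automorphism. Then $g=w^{-1}g_\sigma$ lies in $N$, and $g^{-1}\varphi(\omega_i)=a_i\omega_i$ with $a_i>0$.

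A power of $g^{-1}\varphi$ preserves each hyperplane. In particular it preserves the one defined by the coroot $\sum_{i\in S}\alpha_i^\vee$. So the $a_i$ are all equal.
\end{proof}

\section{The Coxeter orbit}\label{s:cox}
\setcounter{subsection}{-1}
\subsection{}
We now turn to Theorem \ref{kernel}. It is trivial when $H$ is generated by $H_1$, so we assume $r\ge2$. Put $H^{(j)}=A_\CC/(f_1,\dots,f_j)$.

\begin{lemm}\label{lift}
Suppose that $d_j<d_{j+1}$, and that all degrees of $W_J$ are less than $d_{j+1}$. Then the action of $K$ lifts uniquely to $H^{(j)}$, and it is by semisimple automorphisms. The hypothesis always holds for $j=r-1$.
\end{lemm}

\begin{proof}
The algebra $H^{(j)}$ has generators and relations in degrees less than $d_{j+1}$, and it coincides with $H_\CC$ in those degrees.
\end{proof}

\subsection{}
We recall some facts from \cite[Ch.~V, \S6]{Bou}. Split $S$ into two sets of pairwise non-adjacent nodes, and let $s_+,s_-$ be the products of the corresponding reflections. The Coxeter element $c=s_+s_-$ has an eigenvector $v\in V_\CC$ with eigenvalue $\zeta$, on which no root vanishes. On the plane spanned by the real and imaginary parts of $v$, the elements $s_\pm$ generate a dihedral group $D$ of order $2h$. One open chamber of $D$ lies in the open fundamental chamber of $W$.

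We have $f_i(v)=0$ for $i<r$, and $V_\CC\to V_\CC/W$ is \'etale along $Wv$. Hence $\Spec H^{(r-1)}$ is the reduced cone over the finite set
\[
Z=W_J\backslash Wv,
\]
which is its reduced fibre $f_r=f_r(v)$. We identify $Z$ with $W/W_J$, by sending the class of $w^{-1}v$ to $wW_J$. The value of $\lambda\in H_1$ at this point is $(w\lambda)(v)$. Let $z_0$ be the class of $v$.

\begin{prop}\label{action}
The group $K$ preserves $Z$ and acts faithfully on it. The action commutes with scaling by $\mu_h$ and preserves the functions in $H_1$. It fixes $z_0$, and each $|\omega_i|$ with $i\in I$ attains its maximum on $Z$ at $z_0$.
\end{prop}

\begin{proof}
Let $\lambda\neq0$ be dominant. A vector in the open fundamental chamber attains its maximum on $W\lambda$ only at $\lambda$. It follows that $\lambda(v)$ is a vertex of the convex hull of $\{x(v):x\in W\lambda\}$, and that no other $x\in W\lambda$ gives this value. It also follows that all the vertices come from $D\lambda$. For $\lambda=\omega_i$, one of $s_\pm$ fixes $\lambda$, so the vertices form the regular $h$-gon $\mu_h\cdot\omega_i(v)$.

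An element of $K$ multiplies $f_r\in H^{(r-1)}$ by a scalar. So it maps $Z$ onto $\xi Z$ for some $\xi\in\CC^\times$. It preserves the function $\omega_i$ for $i\in I$, so multiplication by $\xi$ preserves the $h$-gon. Thus $\xi\in\mu_h$ and $\xi Z=Z$.

Taking $\lambda=\sum_{i\in I}\omega_i$ shows that $z_0$ is fixed. The action is faithful because a homogeneous element of $H^{(r-1)}$ which vanishes on $Z$ is zero.
\end{proof}

\subsection{}
We give two tools for bounding the fixed set $Z^\tau$ of an element $\tau\in K$.

\begin{lemm}\label{count}
Suppose that $H_\CC=\CC[y_1,\dots,y_m]/(g_1,\dots,g_m)$, where each $y_j$ has smaller degree than each $g_i$, and $\deg g_i<\deg g_m=h$ for $i<m$. Then $\tau\in K$ acts on $\CC[y]$, and the $y_j$ and $g_i$ may be chosen to be eigenvectors, with $g_m$ invariant. There are as many non-invariant $y_j$ as non-invariant $g_i$, and
\[
\frac{|Z^\tau|}{|Z|}=\frac{\prod_{\tau y_j\ne y_j}\deg y_j}{\prod_{\tau g_i\ne g_i}\deg g_i}.
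\]
\end{lemm}

\begin{proof}
The first assertion follows from semisimplicity and Proposition \ref{action}. The reduced scheme $Z$ is defined by $g_1=\dots=g_{m-1}=0$ and $g_m=\mathrm{const}$. So both $(dy_j)$ and $(dg_i)$ are eigenbases of the cotangent space of $\CC^m$ at $z_0$. This gives the second assertion.

The fixed locus of $\tau$ in $\CC^m$ has the invariant $y_j$ as coordinates, and the non-invariant $g_i$ vanish on it. Now count $Z$ and $Z^\tau$ by the weighted B\'ezout theorem.
\end{proof}

\begin{lemm}\label{integral}
In types $A_r$ and $B_r$ with $r\ge3$, and in type $E_7$, the equations $f_1=\dots=f_{r-2}=0$ define a smooth irreducible curve in $\mathbb{P}(V_\CC)$. The ring $H^{(r-2)}$ is a domain.
\end{lemm}

\begin{proof}
The affine cone is the preimage of a plane in $V_\CC/W$, with coordinates $a=f_{r-1}$ and $b=f_r$. In the three cases, the restriction of the discriminant to this plane is
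\[
\alpha a^{r+1}+\beta b^{r},\qquad b\,(\alpha a^r+\beta b^{r-1}),\qquad \alpha a^9+\beta b^7,
\]
with $\alpha\beta\ne0$. The first two expressions come from the discriminant of a trinomial. In type $E_7$ the discriminant has degree $126$, and $a,b$ have degrees $14,18$, so no other monomial can occur. Both do occur, because $W$ has regular eigenvectors with eigenvalues of orders $14$ and $18$ \cite{Sp}.

These plane curves are smooth away from the origin. So away from the origin the plane meets the discriminant transversally, and only at smooth points. Such points come from vectors lying on a single reflecting hyperplane, where the quotient map has the local form $(t,y)\mapsto(t^2,y)$. Hence the projective curve is smooth. It is a complete intersection, so it is connected and its cone is integral. The ring $H^{(r-2)}$ consists of the $W_J$-invariant functions on this cone.
\end{proof}

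\section{The classical types}\label{s:cl}
\setcounter{subsection}{-1}
\subsection{}
We begin with types $A$ and $B$, and with $I=\{k\}$. We use the standard coordinates $x_j$, take power sums as basic invariants, and put $p_m=x_1^m+\dots+x_k^m$.

After rescaling $v$, in type $A$ the set $Z$ consists of the $k$-element subsets of $\mu_h$. In type $B_n$ we have $h=2n$, and $Z$ consists of the $k$-element subsets with no antipodal pair. An \emph{arc} is a set of consecutive elements of $\mu_h$.

If $k=1$ or $r=2$, then $H$ is generated by $H_1$. So we assume $r\ge3$ and, by symmetry in type $A$, that $2\le k\le h/2$.

\begin{lemm}\label{deriv}
Let $1\ne\tau\in K$. There are constants $\alpha,\beta$ such that on $Z^\tau$ we have
\[
p_2=\alpha p_1^2\quad\text{in type }A,\qquad p_3=\alpha p_1^3+\beta p_1p_2\quad\text{in type }B.
\]
\end{lemm}

\begin{proof}
Put $\delta=h-d_{r-1}$, which is $1$ in type $A$ and $2$ in type $B$. By Lemmas \ref{lift} and \ref{integral}, $\tau$ acts semisimply on the integral surface $Y=\Spec H^{(r-2)}$. We have $\tau f_{r-1}=\varepsilon f_{r-1}$ for a scalar $\varepsilon$. There is also an invariant function $g=f_r-af_{r-1}$, with $\deg a=\delta$. At each point of $Z$, the surface is smooth and $df_{r-1},dg$ form a basis of the cotangent space.

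If $\varepsilon=1$, then $\tau$ is trivial on the cotangent space at $z_0$. By semisimplicity it is trivial on the local ring, and hence on $Y$. So $\varepsilon\ne1$, and $dp_1$ is a multiple of $dg$ at each $z\in Z^\tau$.

Lift $z$ to $(z_j)\in Wv$, and put $u=(z_j^{\delta+1})$. Then $df_i(u)=0$ for $i\ne r-1$, and $df_{r-1}(u)=d_{r-1}f_r(z)$. Evaluating $dp_1$ and $dg$ on the tangent vectors $z$ and $u$ gives
\[
p_{\delta+1}(z)=-\frac{d_{r-1}}{h}\,a(z)\,p_1(z).
\]
Finally, $a$ is a multiple of $p_1$ in type $A$, and a combination of $p_1^2,p_2$ in type $B$.
\end{proof}

\begin{lemm}\label{arcs}
Let $E\subset\mu_h$ be an arc with $k+1$ elements. Consider the sets $E\setminus\{u\}$, for $u\in E$.
\begin{enumerate}
\item[(a)] No equation $p_2=\alpha p_1^2$ holds on three of them.
\item[(b)] Each is determined among $k$-element subsets of $\mu_h$ by $p_1$ and $p_2$.
\item[(c)] If $2k<h$, three of them are determined by $p_1$ alone.
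\end{enumerate}
\end{lemm}

\begin{proof}
(a) Otherwise $p_2(E)-u^2=\alpha(p_1(E)-u)^2$ identically in $u$. This gives $\alpha=-1$ and $p_1(E)=0$, which is false for a proper arc.

(b) The set is a union of at most two arcs. So there is a real trigonometric polynomial of degree at most two which is positive on it and negative on its complement in $\mu_h$. The sum of this polynomial over a $k$-element subset depends only on $p_1,p_2$, and our set is its unique maximizer.

(c) Put $\theta=\pi/h$. For a suitable real linear form $\ell$ on $\CC$, we can number $\mu_h$ as $u_1,\dots,u_h$, so that $\ell(u_j)=\cos((j-\frac12)\theta)$ and $E=\{u_1,\dots,u_{k+1}\}$. Order the $k$-element subsets by the value of $\ell(p_1)$. The two largest are $E\setminus\{u_{k+1}\}$ and $E\setminus\{u_k\}$. The only candidates for third place are
\[
E\setminus\{u_{k-1}\}\qquad\text{and}\qquad\{u_1,\dots,u_{k-1},u_{k+2}\}.
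\]
They fall short of the second by $2\sin(\theta/2)\sin((k-1)\theta)$ and $2\sin(\theta/2)\sin((k+1)\theta)$. The former is strictly smaller, since $2k<h$.
\end{proof}

\subsection{Type $A$}
If $2k<h$, Lemmas \ref{deriv} and \ref{arcs}(a),(c) give $K=1$. If $2k=h$, then $K$ acts through $\{\pm1\}$ on the line $H_2/H_1^2$. The kernel of this action fixes $p_2$, so it is trivial by Lemmas \ref{deriv} and \ref{arcs}(a),(b). Thus $|K|\le2=|\Gamma|$.

\subsection{Type $B_n$}
Let $\tau\in K$, and suppose first that $k<n$. The element $\tau p_2-p_2$ is a combination of $p_1^2$ and $p_2$ which vanishes on $Z^\tau$. Since $p_1(z_0)\ne0$, Lemma \ref{arcs}(a),(c) shows that it is zero. This settles $k=2$, where $p_1,p_2$ generate $H$.

For $3\le k<n$, consider the points
\[
E_j=\{-1,-\zeta,\dots,-\zeta^{j-1},\zeta^j,\dots,\zeta^{k-1}\},\qquad 0\le j\le k.
\]
They all have the same squares, which form an arc in $\mu_n$ and are therefore determined by $p_2$. Given the squares, the signs in $E_j$ are the unique ones maximizing a suitable real linear function of $p_1$. So every $E_j$ is fixed by $\tau$. With $u=\zeta^j$, we have
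\[
p_m(E_j)=\frac{2u^m-1-\zeta^{mk}}{1-\zeta^m}\qquad(m=1,3).
\]
If $\tau\ne1$, Lemma \ref{deriv} gives a cubic equation in $u$ with $k+1\ge4$ solutions, so it holds identically. The coefficient of $u^2$ gives $\alpha(1+\zeta^k)=0$, hence $\alpha=0$. The coefficient of $u^3$ then gives a contradiction.

Now let $k=n\ge4$, so that $p_2=0$, and put $\theta=\pi/2n$. Rotate an arc of $n$ elements so that it is centred on the positive real axis. Then $p_1=1/\sin\theta$ and $p_3=-1/\sin3\theta$. The two end points have real part $\sin\theta$, and the other points have real part at least $\sin3\theta>2\sin\theta$. Hence both the arc and the set obtained by negating its two end points are determined by $p_1$. So both are fixed.

Put $t=2\cos(\pi/n)$. Passing from the first set to the second multiplies $p_1$ and $p_3$ by
\[
1-4\sin^2\theta=t-1\qquad\text{and}\qquad 1-4\sin^23\theta=t^3-3t-1.
\]
If $\tau\ne1$, Lemma \ref{deriv} gives $(t-1)^3=t^3-3t-1$. Then $t\in\{0,2\}$, which is false.

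There remains the special case $k=n=3$. Here $H$ is the ring of a six-dimensional quadric, with generators in degrees $1$ and $3$. So $|K|\le2$, and exchanging the two rulings gives equality.

\subsection{Type $D_n$, $n\ge5$}
We still assume $I=\{k\}$. For a spin node, $H$ is the ring of type $B_{n-1}$ for the last node, so $K=1$. For $k\le n-2$, let $e=x_{k+1}\cdots x_n$. If $k=1$, then $H_1$ and $e$ generate $H$, so $|K|\le2=|\Gamma|$.

Let $2\le k\le n-2$. Setting $e=0$ turns $H^{(r-2)}$ and $H$ into the corresponding rings of type $B_{n-1}$ for the node $k$. By Lemma \ref{integral}, $(e)$ is therefore the prime ideal of an irreducible component of $\Spec H^{(r-2)}$.

Up to scaling, the coordinates of $v$ are $0$ and one element from each antipodal pair in $\mu_{2n-2}$. Since $|\omega_k|$ is maximal at $z_0$, the zero coordinate is not among the first $k$. So our component is the one through the smooth point $z_0$. By Lemma \ref{lift}, $K$ preserves $(e)$. It acts trivially on $H/(e)$ by the result in type $B$. Lemma \ref{compact} now gives $|K|\le2=|\Gamma|$.

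\subsection{Several nodes}
Let $|I|\ge2$, in type $A$, $B$ or $D_n$ with $n\ge5$. Up to a diagram automorphism, $W_J$ is a product of symmetric groups on blocks of coordinates, and possibly of a group of type $B$ or $D$ on the remaining coordinates. If $\lambda$ is the sum of the coordinates in a block, then $B_\lambda$ contains the symmetric functions of that block. We apply the preceding results to these subrings.

In type $A$ there are at least three blocks, and at most one has size $h/2$. So $K$ fixes the symmetric functions of all blocks but one, and these generate $H$. In type $B$ it fixes those of all blocks, and again these generate $H$.

In type $D_n$, suppose first that $I=\{n-1,n\}$. Apply Lemma \ref{compact}(c) to $\omega_n$, whose fibre is a projective space. This gives $K=1$. For other $I$, every block has size at most $n-2$, so $K$ fixes all their symmetric functions. If there are no remaining coordinates, these generate $H$. Otherwise one more generator is needed, namely the product of the remaining coordinates, and $|K|\le2=|\Gamma|$.

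\subsection{Type $D_4$}
If $W_J$ has rank at most one, then $H_1$ generates $H$. If it has type $2A_1$ or $A_3$, one further generator suffices, so $|K|\le2=|\Gamma|$.

If $W_J$ has type $3A_1$, then $Z$ is the set of roots. Take $v=(1,\zeta^2,\zeta^4,0)$. Evaluation at $v$ has six fibres with one element and six with three. The latter are permuted transitively by $\mu_6$. So $K$ embeds in $\mathfrak S_3=\Gamma$.

If $W_J$ has type $A_2$, let $c_j$ be the elementary symmetric functions of $x_1,x_2,x_3$. Then $H$ has generators $x_4,c_1,c_3$ and relations of degrees $4,4,6$. The quartic relations are $x_4c_3$ and $c_1c_3+(\text{a polynomial in }x_4,c_1)$. If $\tau\ne1$, exactly one generator is non-invariant, and it has degree three. By Lemma \ref{count}, some non-zero quartic relation is then invariant, and so does not involve $c_3$. There is no such relation, so $K=1$.

\section{The exceptional types}\label{s:ex}
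\setcounter{subsection}{-1}
\subsection{}
Let $U\subset V^*$ be the rational $c$-stable subspace corresponding to the eigenvalues of $c$ which are not primitive $h$-th roots of unity. The primitive ones occur once each, so a rational weight vanishes at $v$ if and only if it lies in $U$. By Proposition \ref{action}, if $\tau\in K$ sends $wW_J$ to $w'W_J$, then
\begin{equation}\label{inU}
w'\lambda-w\lambda\in U\qquad\text{for all }\lambda\in H_1.
\end{equation}
In types $G_2$, $F_4$ and $E_8$ we have $U=0$. Hence $K=1$ for every $J$. In the remaining two types we normalize the roots to have square length $2$.

\subsection{Type $E_7$}
Here $U$ is a line, fixed by the element $c^2$ of order $9$. Its pointwise stabilizer is thus a parabolic subgroup of type $E_6$. So $U$ is spanned by one of the $56$ conjugates $\varpi$ of $\omega_7$.

Let $s$ be the orthogonal reflection in $\varpi$. By \eqref{inU} and equality of lengths, $w'\lambda\in\{w\lambda,sw\lambda\}$. A vector space is not a union of two proper subspaces. So if the point $wW_J$ is moved, then $w'\lambda=sw\lambda$ for all $\lambda\in H_1$. The root lattice meets $U$ in $2\ZZ\varpi$, and $(\varpi,\varpi)=3/2$. Therefore $(w\omega_i,\varpi)\in\frac32\ZZ$ for all $i\in I$, and one of these numbers is non-zero.

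The $56$ weights pair with $\omega_i$ in unit steps, symmetrically about $0$, with the following multiplicities. The last column counts the values in $\frac32\ZZ\setminus\{0\}$.
\[
\begin{array}{c|c|c}
i&\text{multiplicities}&\\\hline
1&12,32,12&0\\
2&7,21,21,7&14\\
3&6,12,20,12,6&0\\
4&4,6,12,12,12,6,4&8\\
5&3,10,15,15,10,3&20\\
6&2,16,20,16,2&0\\
7&1,27,27,1&2
\end{array}
\]
For $i=2,5,7$ the pairing is never zero. It follows that $|Z^\tau|/|Z|\ge36/56=9/14$ for every $I$. The proportion is $1$ for $I=\{1\}$, and it is at least $27/28$ for $I=\{7\}$.

Suppose that $\tau$ moves a homogeneous generator $y$ of $A$ in $H$. Then $\tau y-y$ vanishes on $Z^\tau$, and a lift of it to $A$ does not vanish identically on the curve of Lemma \ref{integral}. The image of $Wv$ in $\mathbb{P}(V_\CC)$ is the reduced section of that curve by a form of degree $14$. By B\'ezout,
\[
|Z^\tau|/|Z|\le\deg y/14.
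\]
We always have $\deg y\le12$, and $\deg y\le8$ unless $I$ is $\{1\}$ or $\{7\}$. This is a contradiction, so $K=1$.

\subsection{Type $E_6$: preliminaries}
Now $U$ is the fixed plane of the involution $c^6$. Its pointwise stabilizer is a parabolic subgroup of rank four which contains $-1$ on the span of its roots, so it has type $D_4$. The conjugates of $U$ are therefore the $45$ planes spanned by triples $\nu_1,\nu_2,\nu_3\in W\omega_1$ with sum zero. The projection of a weight $x$ to such a plane has square length $\frac12\sum_j(x,\nu_j)^2$.

No root lies in $U$, so non-zero vectors of the root lattice in $U$ have length at least $2$. Let $I=\{i\}$, identify $Z$ with $W\omega_i$, and write $x_U$ for the projection of $x$ to $U$. Equation \eqref{inU} gives
\begin{equation}\label{short}
|x_U|<1\ \Longrightarrow\ Kx=\{x\},\qquad\qquad |x_U|=1\ \Longrightarrow\ |Kx|\le2.
\end{equation}

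We use coordinates $a,x_1,\dots,x_6$, with $\sum x_j=0$, adapted to the subsystem $A_1A_5$. The $27$ weights are $x_j\pm a$ and $-x_j-x_l$. Let $e_m$ be the elementary symmetric functions of the $x_j$. The quadratic invariant is a multiple of $a^2-e_2$. Modulo this, Newton's identities show that the fifth and sixth power sums of the $27$ weights are $60\rho_5$ and $18\rho_6$, where
\[
\rho_5=e_5+e_2e_3,\qquad\rho_6=e_3^2+8e_6-8e_2e_4.
\]
The other relations have degrees $8,9,12$.

\subsection{Type $E_6$: a single node}
By symmetry, there are four cases.

\emph{Case $I=\{1\}$.} The ring has generators of degrees $1,4$ and relations of degrees $9,12$ \cite{TW}. By Lemma \ref{count}, a non-trivial element fixes at most $4/9$ of $Z$. But $24$ of the $27$ weights have $|x_U|^2=1/3$. So $K=1$.

\emph{Case $I=\{2\}$.} The generators are $a,e_3,e_4$, and the relations have degrees $8,9,12$. So a non-trivial element fixes at most half of $Z$. One third of the roots have $x_U=0$, and the others have $|x_U|=1$. By \eqref{short}, $K$ is an elementary abelian $2$-group. In a subgroup of order four, the fixed proportions of the three involutions would add up to at least $3\cdot\frac13+\frac23>\frac32$. Hence $|K|\le2=|\Gamma|$.

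\emph{Case $I=\{3\}$.} Up to symmetry we may take the weight $2x_6$. Put $t=x_6$, and let $c_m$ be the elementary symmetric functions of $x_1,\dots,x_5$. After eliminating $a^2$ and $c_5$, the generators are $t,c_2,c_3,c_4$, the relations have degrees $6,8,9,12$, and
\[
\rho_6\equiv c_3^2-8c_2c_4\pmod t.
\]
So $\rho_6$ is irreducible and involves $c_4$.

Our weight takes the values $-\frac13,-\frac13,\frac23$ on the $20$ triples $(x_j+a,\,x_l-a,\,-x_j-x_l)$ with $j\ne l$ and $j,l\le5$. By \eqref{short}, every $\tau$ fixes at least $4/9$ of $Z$. If $\tau\ne1$, Lemma \ref{count} leaves exactly one non-invariant generator $y$, with $\tau y=-y$. Moreover, either $\rho_6$ is non-invariant, or it is invariant and $\deg y=4$. In the first case $y$ divides $\rho_6$. In the second, $\rho_6$ does not involve $c_4$. Both are impossible, so $K=1$.

\emph{Case $I=\{4\}$.} Let $(t,a_1,b_1)$ and $(-t,a_2,b_2)$ be the elementary symmetric functions of $x_1,x_2,x_3$ and of $x_4,x_5,x_6$. They generate $H$, with relations of degrees $5,6,8,9,12$. Modulo $t$,
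\begin{align*}
\rho_5&\equiv b_1(a_1+2a_2)+b_2(2a_1+a_2),\\
\rho_6&\equiv b_1^2+10b_1b_2+b_2^2-8a_1a_2(a_1+a_2).
\end{align*}
Modulo $t$, the group $K$ acts linearly on the planes $\langle a_1,a_2\rangle$ and $\langle b_1,b_2\rangle$, and it preserves both forms up to scalars. It permutes the three linear factors of the cubic term. It cannot do so cyclically. Indeed, $\rho_5$ is a perfect pairing, so we would get a real projective transformation of order three preserving the two real zeros of $b_1^2+10b_1b_2+b_2^2$.

Hence a subgroup of index at most two acts by scalars $\pm1$ on both planes. By the shape of $\rho_6$, it fixes $a_1$ and $a_2$. A non-trivial element $\tau$ of this subgroup has the form $b_j\mapsto2\beta_j-b_j$, with $\beta_j\in\RR[t,a_1,a_2]$. It negates $\rho_5$ and fixes $\rho_6+2\kappa t\rho_5$ for some $\kappa\in\RR$. So at $b=\beta$ the first polynomial vanishes, and so does the $b$-gradient of the second.

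Put $y=b_1+b_2$, $z=b_2-b_1$, $\delta=a_2-a_1$ and $e=e_2=a_1+a_2-t^2$. Then
\begin{align*}
2\rho_5&=y(3e+t^2)-z\delta+2te\delta,\\
\rho_6&=(y+t\delta)^2+2y^2-2z^2-8e(a_1a_2+tz).
\end{align*}
The gradient vanishes at
\[
y=-\tfrac16t\bigl(2\delta+\kappa(3e+t^2)\bigr),\qquad z=-\tfrac14t(8e+\kappa\delta).
\]
Substitute these values in $2\rho_5$. The coefficient of $t\delta^2$ is $\kappa/4$, so $\kappa=0$. What remains is $t\delta(3e-t^2/3)$, which is not zero. This contradiction shows that $|K|\le2=|\Gamma|$.

\subsection{Type $E_6$: several nodes}
We use Lemma \ref{compact}(c).

If $3\in I$, or symmetrically $5\in I$, then $K$ is trivial on the corresponding base. The fibre is a flag manifold of type $A_4$ or a point, possibly multiplied by $\mathbb{P}^1$. By \S\ref{s:cl}, $K$ is trivial on its ring as well. So we may assume that $I\subset\{1,2,4,6\}$.

Suppose that $4\in I$. Then $F_{\omega_4}$ is generated in degree one, so $K$ acts faithfully on $B_{\omega_4}$, through the diagram involution. This settles $I=\{2,4\}$. Otherwise we may assume $1\in I$, and $K$ preserves $B_{\omega_1+\omega_4}$. In this ring, the cubic generator of $B_{\omega_4}$ attached to the nodes $\{1,3\}$ is decomposable, while the one attached to $\{5,6\}$ is not. The involution exchanges them, so $K=1$.

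Finally, suppose that $4\notin I$. We may assume $1\in I$. Then $K$ is trivial on $B_{\omega_1}$, and the fibre has type $D_5$. If $2\in I$, the fibre has a marked spin node, and we conclude by \S\ref{s:cl}.

If $I=\{1,6\}$, the fibre is an eight-dimensional quadric, so it suffices to show that $K$ fixes the quartic generators of $H$. The indecomposable quartic invariants of $W(D_4)$ form the two-dimensional irreducible representation of the triality group. The rings $B_{\omega_1}$ and $B_{\omega_6}$ contribute the fixed lines of two different transpositions. These span the representation, so $K=1$.

This completes the proof of Theorem \ref{kernel}.

\section{Proof of Theorem \ref{main}}\label{s:end}
\setcounter{subsection}{-1}
\subsection{}
By Proposition \ref{degone}, every automorphism of $H$ is the product of an element of $N/W_J$ and an element of $K$. Lemma \ref{inj} and Theorem \ref{kernel} now give the statement over $\RR$.

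By \S\ref{graph}, every element of $N$ is a real multiple of a rational one. All elements of $K$ are rational. So an automorphism of $H$ is a rational automorphism followed by the grading automorphism attached to some $a\in\RR^\times$. The action on $H_1$ shows that it is rational exactly when $a\in\QQ$. This gives the statement over $\QQ$. \qed

\subsection{Proof of Corollary \ref{diffeo}}
The integral cohomology of $X$ is torsion-free, so an integral automorphism is determined by its action on $H$.

Suppose first that it comes from $awg_\sigma\in N$, with $a>0$. It acts on the top degree by $\pm a^{\dim X}$, so $a=1$. Rationality on $H_1$ then forces $\sigma$ to preserve the Dynkin diagram. Thus $wg_\sigma$ is an automorphism of $\Phi$ which preserves $\Phi_J$. It lifts to an automorphism of the compact adjoint form of $G$ preserving the isotropy group of the base point of $X$. This gives the required diffeomorphism.

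It remains to examine the non-trivial element of $K$ in the special case. On the quadric it is induced by a reflection. On $\mathrm{Sp}(3)/\mathrm{U}(3)$, the Chevalley formula gives, for the Schubert classes,
\[
\sigma_1^3=2(2\sigma_3+\sigma_{21}),\qquad \sigma_1(2\sigma_3-\sigma_{21})=0.
\]
So the involution exchanges $2\sigma_3$ with $\sigma_{21}$, and it is not integral. \qed

\begin{rema}
By Poincar\'e duality, a self-map of $X$ of non-zero degree induces an automorphism of $H^*(X,\QQ)$, so Theorem \ref{main} describes its action. When $b_2(X)=1$, this applies to every self-map which is non-zero on $H^2$. Endomorphisms which vanish in the top degree are not classified here.
\end{rema}

\end{document}
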